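\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Qu{\mathbb H}
\def\Oc{\mathbb O}
\def\K{\mathbb K}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\del{\delta}
\def\La{\Lambda}
\def\eps{\epsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A sharp dimension inequality for discrete isometry groups
of the Cayley hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

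\begin{abstract}
A torsion-free discrete isometry group of the Cayley hyperbolic plane
whose homological dimension relative to the cusps is $k$ has critical
exponent at least $\frac32k-2$. This is sharp for $k=2,4,8,16$, and we
classify the convex-cocompact groups for which equality holds. We deduce
that $k\le 11$ for every group of infinite covolume. If such a group has
no parabolic elements, it has an $11$-dimensional classifying space.
\end{abstract}

\section{Introduction}

Property (T) puts strong restrictions on the discrete subgroups of
$F_4^{-20}$, the isometry group of the Cayley hyperbolic plane $\Oc H^2$.
The best known is Corlette's gap theorem \cite{Cor90,CI}: the critical
exponent is $22$ for lattices and at most $16$ for all other discrete
subgroups. This paper is about the corresponding gap in topology. A
uniform lattice has dimension $16$, and the question is how large the
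homological dimension of a group of infinite covolume can be. Precise
definitions are given in Section \ref{prelim}.

Let $X=\K H^n$, $n\ge2$, be the hyperbolic space over $\K=\C,\Qu$ or $\Oc$
(with $n=2$ for $\K=\Oc$), with curvature in $[-4,-1]$. For a torsion-free
discrete group $\Ga\subset\Isom(X)$, let $\Pi$ be a set of representatives
of the conjugacy classes of its maximal parabolic subgroups. We write
$hd(\Ga,\Pi)$ for the relative homological dimension, taken over all
$\Z\Ga$-modules, and $\del(\Ga)$ for the critical exponent. No finiteness
assumption is made on $\Ga$.

The basic inequality is the following.

\begin{thm}\label{main}
Every torsion-free discrete group $\Ga\subset\Isom(\K H^n)$ satisfies
$$
\del(\Ga)\ge\Big(1+\frac1n\Big)\,hd(\Ga,\Pi)-2 .
$$
In the Cayley plane this reads $\del(\Ga)\ge\frac32\,hd(\Ga,\Pi)-2$.
\end{thm}

Lattices in the subspaces $\R H^2\subset\C H^2\subset\Qu H^2\subset\Oc H^2$
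have $(hd,\del)=(2,1)$, $(4,4)$, $(8,10)$ and $(16,22)$. All four give
equality. Our main application is

\begin{thm}\label{gap}
Let $\Ga\subset F_4^{-20}$ be a torsion-free discrete group of infinite
covolume. Then:

1. $hd(\Ga,\Pi)\le 11$.

2. If $\Ga$ has no parabolic elements, then $\Oc H^2/\Ga$ is homotopy
equivalent to a CW complex of dimension at most $11$. In particular,
$cd(\Ga)\le 11$.
\end{thm}

The relative formulation in Part 1 is necessary, since a parabolic
subgroup can have dimension $15$.

\begin{cor}\label{sub}
In a torsion-free uniform lattice of $F_4^{-20}$, every subgroup of
infinite index has cohomological dimension at most $11$. The limit set of
a convex-cocompact subgroup of $F_4^{-20}$ is either $S^{15}$ or has
topological dimension at most $10$.
\end{cor}

For convex-cocompact groups we also treat the case of equality in
Theorem \ref{main}.

\begin{thm}\label{rigid}
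Let $\Ga\subset\Isom(\K H^n)$ be torsion-free, nonelementary and
convex-cocompact. Then $\del(\Ga)=(1+\frac1n)hd(\Ga)-2$ if and only if
$\Ga$ acts cocompactly on a totally geodesic subspace $\K'H^n$, where
$\K'\subset\K$ is one of $\R,\C,\Qu,\Oc$.
\end{thm}

Thus, in the Carnot metric on $\partial\Oc H^2$, the limit set $\La$ of
such a group satisfies
$$
\dim_H\La\ge\tfrac12(3\dim\La-1),
$$
with equality only for the boundaries of the four planes listed above.

Kapovich \cite{K} proved the inequality $\del(\Ga)\ge hd(\Ga,\Pi)-1$ in
real hyperbolic space, using the natural maps of Besson, Courtois and
Gallot \cite{BCG95,BCG08}. For earlier rigidity theorems of the type of
Theorem \ref{rigid}, see \cite{Yue,BK,K}. Connell, Farb and McReynolds
\cite{CFM} extended Kapovich's method to the other spaces of rank one. For
a group $\Ga\subset F_4^{-20}$ without parabolic elements they showed that
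$H_k(\Ga;V)=0$ for $k=13,14,15$. This gives $hd(\Ga)\le12$ in infinite
covolume, which to our knowledge was the best available bound. Connell,
McReynolds and Wang \cite{CMW} later replaced the natural map by a
gradient flow and Morse theory. Their criterion compares $\del(\Ga)$ with
the sum of the $k$ smallest eigenvalues of the Hessian of a Busemann
function. For $k=12$ this sum is $14$, which is below Corlette's bound.

We do not determine the largest possible dimension. Lattices in $Sp(2,1)$
and $Spin(8,1)$ show that it is at least $8$, so it lies between $8$ and
$11$. The lattices in $Spin(8,1)$ have $\del=14$. Hence no improvement of
Corlette's bound, combined with Theorem \ref{main}, can give less than
$10$.

\begin{prob}
Is $hd(\Ga,\Pi)\le 8$ for every torsion-free discrete subgroup of
$F_4^{-20}$ of infinite covolume?
\end{prob}

Two parts of our argument are borrowed. Killing a relative cycle by
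pushing its boundary into the cusps and iterating a volume-contracting map
is the method of \cite{K}. The use of Morse theory for a Poincar\'e series
follows the idea of \cite{CMW}. The new ingredient is a trace estimate,
Proposition \ref{trace}, together with its infinitesimal version, Lemma
\ref{index}. It replaces the determinant inequalities of the barycenter
method, which are delicate in the Cayley plane (see \cite{Ruan}).

\medskip
{\em Outline of the proofs.} We define a natural map $F$ by minimizing an
average of the functions $e^{2b}$, where $b$ is a Busemann function. For
the exponent $2$, and for no other, the Hessian depends on $\nabla b$ only
through the $\K$-line it spans. The averaged Hessian then has just $n$
eigenvalues, each repeated $\dim_\R\K$ times. A concavity argument bounds
the sum of the singular values of $dF$ by $n(\del+2)/(n+1)$. So $F$
contracts $k$-dimensional volume for all larger $k$, and the relative
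homology vanishes in these degrees.

In the Cayley plane, the threshold for $k=12$ is exactly $\del=16$. We
exclude this value by showing that it would produce positive functions
whose restrictions to octonionic lines violate a gradient estimate.

\section{Preliminaries}\label{prelim}

\subsection{Geometric preliminaries}

{\bf Lines and Hessians.} Set $d=\dim_\R\K$. A unit tangent vector $v$ lies
in a unique $\K$-line, a $d$-dimensional subspace of the tangent space.
This line is tangent to a totally geodesic real hyperbolic $d$-space of
curvature $-4$. Let $P_v$ be the orthogonal projection onto it. We write
$v\otimes u$ for the operator $\xi\mapsto\<u,\xi\>v$.

Fix $o\in X$. For $\theta\in\partial X$ let $b_\theta$ be the Busemann
function which vanishes at $o$ and decreases towards $\theta$. The Jacobi
equation gives
\begin{equation}\label{hessb}
\Hess b_\theta=\Id+P_v-2\,v\otimes v,\qquad v=\nabla b_\theta .
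\end{equation}
If $r$ is the distance to a point and $v=\nabla r$, then
$$
\Hess r=\coth r\,(\Id-P_v)+2\coth 2r\,(P_v-v\otimes v).
$$
Consequently, for $\sigma>0$ the smooth function $w=(\cosh r)^{-\sigma}$
satisfies
\begin{equation}\label{hessw}
\Hess w=\sigma w\,\big((\sigma+2)\,t^2\,v\otimes v-\Id-t^2P_v\big),
\qquad t=\tanh r .
\end{equation}

For $\K=\Oc$ we use the following description, see \cite{Fr}. There is a
parallel rank $9$ bundle $\mathcal E$ of traceless symmetric endomorphisms
of $TX$, with an inner product such that $IJ+JI=2(I,J)\Id$ for
$I,J\in\mathcal E$. The octonionic lines are the $+1$-eigenspaces of the
unit elements of $\mathcal E$.

\begin{lem}\label{jordan}
Let $m$ be a finite positive measure on the unit sphere of $T_yX$, and let
$A=\int P_v\,dm(v)$. The eigenvalues of $A$ are numbers
$a_1,\dots,a_n\ge0$, each repeated $d$ times, whose sum is the mass of
$m$. For every function $f$ on the spectrum of $A$,
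$$
\int\<f(A)v,v\>\,dm(v)=\sum_{i=1}^n a_if(a_i).
$$
\end{lem}

\proof For $\K=\C,\Qu$, let $\mathcal J$ be the space of symmetric
operators commuting with the $\K$-structure. For $\K=\Oc$, let
$\mathcal J=\R\Id\oplus\mathcal E_y$. In each case $\mathcal J$ contains
all the $P_v$ and is closed under functional calculus, and the eigenvalues
of its elements have multiplicities divisible by $d$. We claim that
\begin{equation}\label{diag}
\<Bv,v\>=\tfrac1d\tr(BP_v)\qquad\text{for } B\in\mathcal J,\ |v|=1 .
\end{equation}
This is clear for $\K=\C,\Qu$, and for $B=\Id$. If $\K=\Oc$ and
$B\in\mathcal E_y$, write $P_v=\frac12(\Id+I)$. Then
$\<Bv,v\>=\<Bv,Iv\>=(B,I)$, and $\tr(BP_v)=\frac12\tr(BI)=8(B,I)$.

Now apply (\ref{diag}) to $B=f(A)$ and integrate. \qed

\medskip
{\bf Thin parts and cusps.} Let $\Ga\subset\Isom(X)$ be discrete and
torsion-free, and let $M=X/\Ga$. For $x\in M$ let $\ell(x)$ be the least
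displacement of a lift of $x$ by a nontrivial element of $\Ga$. The
function $\ell$ is $2$-Lipschitz. Set $M_{<\eps}=\{\ell<\eps\}$. For $\eps$
below the Margulis constant we have the following standard picture
\cite{BGS,Bow}.

The set $M_{<\eps}$ is a disjoint union of open sets $C_\eps$ and
$T_\eps$, formed by the points which are moved less than $\eps$ by a
parabolic, respectively loxodromic, element. The components of $T_\eps$
(the tubes) form a locally finite family of relatively compact sets, each
homotopy equivalent to a circle. The components of $C_\eps$ (the cusps)
are classifying spaces for the groups in $\Pi$. For $\eps'<\eps$ the
inclusion $C_{\eps'}\subset C_\eps$ is a homotopy equivalence.

Moving with unit speed towards the parabolic fixed points defines a smooth
semiflow $\phi_t:C_\eps\to C_\eps$. Its differential multiplies the length
of vectors tangent to horospheres by at most $e^{-t}$. It eventually
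carries any compact subset of $C_\eps$ into any given $C_{\eps'}$.

\medskip
{\bf Critical exponent.} The number $\del=\del(\Ga)$ is the infimum of
those $s$ for which $\sum_\ga e^{-s\,d(o,\ga o)}$ converges. Suppose that
$\Ga$ is nonelementary. Patterson's construction gives a finite measure
$\mu$, whose support is the limit set $\La$, such that the measures
$$
d\mu_x(\theta)=e^{-\del b_\theta(x)}d\mu(\theta)
$$
satisfy $\ga_*\mu_x=\mu_{\ga x}$ for $\ga\in\Ga$. If $\Ga$ is
convex-cocompact, then $\del$ is the Hausdorff dimension of $\La$ in the
Carnot metric \cite{Cor90}.

We use $\Delta=\dv\nabla$, and $\lambda_0(M)$ denotes the bottom of the
$L^2$-spectrum of $-\Delta$.

\begin{thm}\label{epsc}
(See \cite{Cor90,Leu}.) If $X=\Oc H^2$ and $\del(\Ga)\ge 11$, then
$\lambda_0(M)=\del(\Ga)\,(22-\del(\Ga))$.
\end{thm}

\subsection{Algebraic preliminaries}

A $\Z\Ga$-module $V$ defines a local system on $M$, and the relative group
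homology of \cite{BE} is
$$
H_*(\Ga,\Pi;V)=H_*(M,C_\eps;V).
$$
If $\Pi$ is empty, this is the usual homology of $\Ga$. The dimension
$hd(\Ga,\Pi)$ is the largest degree in which these groups are nonzero for
some $V$.

\begin{lem}\label{inj}
For $k\ge2$ the map $H_k(M,C_{\eps/2};V)\to H_k(M,M_{<\eps};V)$ is
injective.
\end{lem}

\proof We may replace $C_{\eps/2}$ by $C_\eps$. In the exact sequence of
the triple, the kernel is a quotient of
$H_k(M_{<\eps},C_\eps;V)=H_k(T_\eps;V)$. This group is zero, since the
tubes are homotopy circles. \qed

\medskip
A torsion-free convex-cocompact group has a finite classifying space. By
\cite{Bieri} and \cite{BM}, it satisfies
\begin{equation}\label{bm}
hd(\Ga)=cd(\Ga)=\dim\La+1 .
\end{equation}

\section{The natural map}

In this section $\Ga$ is nonelementary. Define
$$
\Phi(x,y)=\int_{\partial X}e^{2b_\theta(y)-2b_\theta(x)}\,d\mu_x(\theta)
=\int_{\partial X}e^{2b_\theta(y)-(\del+2)b_\theta(x)}\,d\mu(\theta).
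$$
This is a smooth function on $X\times X$, invariant under the diagonal
action of $\Ga$. By (\ref{hessb}),
\begin{equation}\label{hess2}
\Hess e^{2b_\theta}=2e^{2b_\theta}(\Id+P_v),\qquad v=\nabla b_\theta .
\end{equation}
So $\Phi(x,\cdot)$ has positive definite Hessian. Since $\mu$ is not a
single atom, $\Phi(x,\cdot)$ tends to infinity along every geodesic ray.
It therefore has a unique minimum point $F(x)$. The map $F:X\to X$
commutes with $\Ga$, and it is smooth by the implicit function theorem.

\begin{lem}\label{hull}
The image of $F$ lies in the closed convex hull of $\La$.
\end{lem}

\proof Let $y'$ be the point of the hull nearest to $y=F(x)$, and suppose
that $y'\ne y$. For $\theta\in\La$, the angle at $y'$ between $y$ and
$\theta$ is at least $\pi/2$. By convexity,
$b_\theta(y')\le b_\theta(y)$. Hence $\Phi(x,y')\le\Phi(x,y)$, which
contradicts the uniqueness of the minimum. \qed

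\medskip
We write $\|\cdot\|_1$ for the trace norm of an operator, that is, the sum
of its singular values. The product of the $k$ largest singular values of
$d_xF$ is denoted by $\Jac_kF(x)$.

\begin{prop}\label{trace}
Set $c=\dfrac{n(\del+2)}{n+1}$. Then $\|d_xF\|_1\le c$ for every $x\in X$.

If equality holds at $x$, then $\nabla b_\theta(x)$ is orthogonal to the
kernel of $d_xF$ for all $\theta\in\La$.
\end{prop}

\proof Put $y=F(x)$, $u_\theta=\nabla b_\theta(x)$ and
$v_\theta=\nabla b_\theta(y)$. Let $m$ be the probability measure
proportional to $e^{2b_\theta(y)-(\del+2)b_\theta(x)}d\mu(\theta)$. We
differentiate the equation $\nabla_y\Phi(x,F(x))=0$ and use (\ref{hess2}).
The result is
$$
(\Id+A)\circ d_xF=(\del+2)\int v_\theta\otimes u_\theta\,dm,
\qquad A=\int P_{v_\theta}\,dm .
$$
The trace norm of $v\otimes u$ is $|v||u|$. By the triangle inequality,
the Cauchy--Schwarz inequality and Lemma \ref{jordan},
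$$
\frac{\|d_xF\|_1}{\del+2}\le\int\big|(\Id+A)^{-1}v_\theta\big|\,dm
\le\Big(\sum_{i=1}^n\frac{a_i}{(1+a_i)^2}\Big)^{1/2},
$$
where $a_i\ge0$ and $\sum a_i=1$. The function $a/(1+a)^2$ has second
derivative $(2a-4)/(1+a)^4$, so it is strictly concave on $[0,1]$. The sum
is therefore at most $n^2/(n+1)^2$. This proves the inequality.

In the case of equality, all $a_i$ are equal to $1/n$. Hence
$$
d_xF=c\int v_\theta\otimes u_\theta\,dm .
$$
Let $O$ be the partial isometry in the polar decomposition of $d_xF$. It
has the same kernel as $d_xF$, and
$$
c=\|d_xF\|_1=\tr(O^*d_xF)=c\int\<v_\theta,Ou_\theta\>\,dm .
$$
So $|Ou_\theta|=1$ for $m$-almost every $\theta$. By continuity this holds
for all $\theta\in\La$, and it means that $u_\theta\perp\ker O$. \qed

\begin{cor}\label{jac}
The map $F$ is $c$-Lipschitz, and $\Jac_kF\le(c/k)^k$ for every $k$.
\end{cor}

\proof Apply the arithmetic--geometric mean inequality to the $k$ largest
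singular values. \qed

\section{Vanishing of relative classes carried by small sets}

Fix $\eps$ below the Margulis constant. We use the following form of the
inequality between Urysohn width and Hausdorff content. Here
$\mathcal H^k$ is the $k$-dimensional Hausdorff measure.

\begin{thm}\label{width}
(Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}; Papasoglu
\cite{Pap}.) For every integer $k\ge1$ and every $\eta>0$ there is
$\nu>0$ such that each compact metric space $Z$ with
$\mathcal H^k(Z)<\nu$ has a finite open cover of multiplicity at most $k$
by sets of diameter less than $\eta$.
\end{thm}

\begin{lem}\label{small}
There is $\nu=\nu(k,\eps)>0$ with the following property. If $Z\subset M$
is compact and $\mathcal H^k(Z)<\nu$, then for every module $V$ the map
$$
H_k(Z,Z\cap M_{<\eps/2};V)\to H_k(M,M_{<\eps};V)
$$
is zero.
\end{lem}

\proof Apply Theorem \ref{width} with $\eta=\eps/100$. Set
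$$
Z_1=Z\cap\{\ell>\eps/4\},\qquad Z_2=Z_1\cap\{\ell<\eps/2\}.
$$
By excision it suffices to treat the inclusion
$(Z_1,Z_2)\to(M,M_{<\eps})$.

Let $\{U_i\}$ be the induced cover of $Z_1$ and let $N$ be its nerve, so
that $\dim N\le k-1$. Let $N'\subset N$ consist of the simplices whose
sets have a common point in $Z_2$. A partition of unity gives a map
$\alpha:(Z_1,Z_2)\to(N,N')$.

Choose $p_i\in U_i$. If the sets of a simplex of $N$ have a common point
$x$, then the corresponding $p_i$ lie in $B(x,\eta)$. This ball lifts
isometrically to a convex ball in $X$. We send the point of the simplex
with barycentric coordinates $(t_i)$ to the Riemannian center of mass of
the $p_i$ with weights $t_i$. Each $p_i$ has a unique lift within $2\eta$
of a given lift of $p_j$, so the definition does not depend on $x$. We
obtain a continuous map $\beta:N\to M$. Since $\ell$ is $2$-Lipschitz,
$\beta(N')\subset M_{<\eps}$.

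For $x\in Z_1$ we have $\beta\alpha(x)\in B(x,\eta)$. The short geodesics
from $x$ to $\beta\alpha(x)$ form a homotopy of maps of pairs
$(Z_1,Z_2)\to(M,M_{<\eps})$. The induced map in homology thus factors
through $H_k(N,N';\beta^*V)=0$. \qed

\medskip
The next proposition is the contraction argument of \cite{K}, in the form
that we need.

\begin{prop}\label{vanish}
Let $k\ge2$, and let $F:X\to X$ be a smooth Lipschitz map commuting with
$\Ga$. Suppose that its iterates satisfy $\sup_X\Jac_k(F^j)\to0$. Then
$H_k(\Ga,\Pi;V)=0$ for every $V$.
\end{prop}

\proof The volume of a smooth singular chain will mean the sum of the
volumes of its simplices, with the coefficients ignored. Represent a class
$\zeta\in H_k(M,C_{\eps/2};V)$ by a smooth chain $z$ with $\partial z$ in
$C_{\eps/2}$.

Add to $z$ the prism swept out by $\phi_t(\partial z)$, $0\le t\le\tau$.
The new chain $z_\tau$ represents $\zeta$, and
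$\partial z_\tau=\phi_\tau(\partial z)$. On each simplex of $\partial z$,
the Jacobian of the prism at time $t$ is at most $e^{-(k-1)t}$ times the
Jacobian of the simplex. Therefore, for all $\tau$,
$$
\vol(z_\tau)\le\nu_0:=\vol(z)+\vol(\partial z).
$$

Choose $j$ so that $\nu_0\sup_X\Jac_k(F^j)<\nu(k,\eps)$. Let $L\ge1$ be a
Lipschitz constant of $F^j$, and put $\eps'=\eps/(2L)$. Then choose $\tau$
so that $\partial z_\tau$ lies in $C_{\eps'}$.

If a parabolic element moves $x\in X$ by less than $\eps'$, it moves
$F^j(x)$ by less than $\eps/2$. Displacement functions are convex, so it
moves every point of the segment $[x,F^j(x)]$ by less than $\eps/2$. Thus
$F^j$ induces a map $(M,C_{\eps'})\to(M,C_{\eps/2})$ which is homotopic to
the inclusion, and $F^j_\#z_\tau$ represents $\zeta$.

By the area formula, the support $Z$ of this chain has
$\mathcal H^k(Z)<\nu(k,\eps)$. Lemmata \ref{small} and \ref{inj} give
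$\zeta=0$. \qed

\section{Proof of Theorem \ref{main}}

If $\Ga$ is elementary, then it is trivial, cyclic loxodromic, or
parabolic. In these cases $hd(\Ga,\Pi)\le1$ and there is nothing to prove.

Otherwise, let $F$ be the natural map and let $k>c=n(\del+2)/(n+1)$ be an
integer. Since $c>1$, we have $k\ge2$. By Corollary \ref{jac},
$$
\Jac_k(F^j)\le(c/k)^{kj}\to0 .
$$
Proposition \ref{vanish} shows that $H_k(\Ga,\Pi;V)=0$ for all $V$. Hence
$hd(\Ga,\Pi)\le c$, as required. \qed

\section{The endpoint of Corlette's gap}

In this section and the next, $X=\Oc H^2$. Our aim here is

\begin{prop}\label{strict}
If $M=X/\Ga$ has infinite volume, then $\lambda_0(M)>96$ and
$\del(\Ga)<16$.
\end{prop}

The second inequality follows from the first by Theorem \ref{epsc}.

\subsection{A Bochner identity}

Let $\pi$ be the orthogonal projection onto $\mathcal E$, for the inner
product $\<B,B'\>=\tr(BB')$ on symmetric endomorphisms. Put
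$S_v=P_v-\frac12\Id\in\mathcal E$. By (\ref{diag}),
$$
\pi(\Id)=0,\qquad\pi(P_v)=S_v,\qquad\pi(v\otimes v)=\tfrac18S_v .
$$
The following is a scalar version of Corlette's Bochner formula
\cite{Cor92}. We include a proof to fix the constants.

\begin{lem}\label{boch}
Every smooth function $\varphi$ on $X$ satisfies
$$
\dv(\pi\Hess\varphi)=\tfrac1{16}\nabla(\Delta\varphi+96\varphi).
$$
\end{lem}

\proof The left side is an invariant differential operator of order at
most $3$ from functions to vector fields. The principal symbol of such an
operator is a $Spin(9)$-equivariant homogeneous polynomial map
$\R^{16}\to\R^{16}$. The stabilizer $Spin(7)$ of a unit vector fixes only
its multiples. So the symbol is a multiple of $|\xi|^{2i}\xi$ for some
$i$. It follows that the operator has the form
$\nabla(\alpha\Delta\varphi+\beta\varphi)$ with constant $\alpha,\beta$.

To find the constants, take $\varphi=e^{-sb_\theta}$ and
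$v=\nabla b_\theta$. By (\ref{hessb}) we have $\dv v=22$ and
$\<S_v,\nabla v\>=14-11=3$. We also have
$$
\Delta\varphi=(s^2-22s)\varphi,\qquad
\pi\Hess\varphi=\tfrac18s(s-6)\varphi S_v .
$$
Since $S_vv=v/2$,
$$
\<\dv(\varphi S_v),v\>=\tfrac12\dv(\varphi v)-3\varphi
=\tfrac12(16-s)\varphi .
$$
Comparing the $v$-components of the two expressions for the operator, we
get
$$
\alpha(s^2-22s)+\beta=\tfrac1{16}(s-6)(s-16)=\tfrac1{16}(s^2-22s+96).
\qed
$$

\medskip
We will need estimates on $M$ which do not involve the injectivity radius.
Let $f\ge0$ be a function on $M$ with lift $\tilde f$. Then
$$
\int_M\Big(\int_{B(\tilde x,R)}\tilde f\Big)dx=\vol(B(o,R))\int_Mf .
$$
So local estimates on balls of $X$ can be integrated over $M$. We use this
twice. First, by elliptic regularity, the $L^2$-norm of each covariant
derivative of $\varphi$ is bounded in terms of finitely many norms
$\|\Delta^i\varphi\|$. Second, for a tensor field $\Psi$ on $M$, let
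$\Psi^*(x)$ be the supremum of $|\tilde\Psi|$ on $B(\tilde x,R)$. The
compact Sobolev embedding $H^9\subset C^0$ on balls gives, for every
$\eta>0$,
\begin{equation}\label{sob}
\|\Psi^*\|\le\eta\|\Psi\|_{H^9}+C(\eta,R)\|\Psi\| .
\end{equation}
Unmarked norms and scalar products of functions or tensor fields refer to
$L^2(M)$.

In particular, if all $\Delta^i\varphi$ lie in $L^2(M)$, we may integrate
by parts in Lemma \ref{boch}. This gives
\begin{equation}\label{int}
16\,\|\pi\Hess\varphi\|^2=\<\Delta\varphi+96\varphi,\Delta\varphi\> .
\end{equation}

\subsection{Restriction to octonionic lines}

Let $Y$ be the real hyperbolic $8$-space of curvature $-4$. Its volume
entropy is $14$, and the bottom of its spectrum is $49$.

\begin{lem}\label{grad}
There are constants $R$ and $C$ such that every smooth function
$\varphi\ge0$ on a closed ball $B=\bar B(x,R)\subset Y$ satisfies
$$
|\nabla\varphi(x)|\le9\varphi(x)+C\sup_B|\Delta_Y\varphi+48\varphi| .
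$$
\end{lem}

\proof The larger root of $s(14-s)=48$ is $s=8$. Hence each positive
solution of $\Delta_Y\varphi+48\varphi=0$ on all of $Y$ is an integral of
the functions $e^{-8b_\theta}$ against a positive measure \cite{Sul}. Such
a solution satisfies $|\nabla\varphi|\le8\varphi$. By the Harnack
inequality and compactness, there is $R$ such that all nonnegative
solutions on $B(x,R)$ satisfy $|\nabla\varphi(x)|\le9\varphi(x)$.

Since $48<49$, the operator $\Delta_Y+48$ obeys the maximum principle on
$B$, and its Dirichlet problem is uniquely solvable. Write
$\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ solves the homogeneous
equation with the boundary values of $\varphi$. Then $\varphi_1\ge0$, and
$\|\varphi_2\|_{C^1}$ is bounded by a constant times
$\sup_B|\Delta_Y\varphi+48\varphi|$. The lemma follows. \qed

\medskip
{\em Proof of Proposition \ref{strict}.} By (\ref{int}), the spectrum of
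$-\Delta$ does not meet $(0,96)$. If it contained $0$, then $0$ would be
an isolated point of the spectrum and hence an eigenvalue. But an $L^2$
harmonic function is constant, and $M$ has infinite volume. Thus
$\lambda_0(M)\ge96$, which is Corlette's bound.

Suppose that $\lambda_0(M)=96$. Choose nonnegative functions
$\psi_j\in H^1(M)$ with $\|\psi_j\|=1$ and $\|\nabla\psi_j\|^2\to96$. Set
$\varphi_j=e^{\Delta+96}\psi_j$. These functions are smooth and
nonnegative. The spectral measures of the $\psi_j$ concentrate at $96$, so
$$
\|\varphi_j\|\to1,\qquad\|\nabla\varphi_j\|^2\to96,\qquad
\|\Delta\varphi_j+96\varphi_j\|\to0,
$$
and $\|\Delta^i\varphi_j\|$ is bounded for each $i$. By (\ref{int}) we also
have $\|\pi\Hess\varphi_j\|\to0$. With $R$ as in Lemma \ref{grad}, the
estimate (\ref{sob}) shows that
$$
E_j:=(\Delta\varphi_j+96\varphi_j)^*+(\pi\Hess\varphi_j)^*
$$
tends to zero in $L^2(M)$.

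Lift $\varphi_j$ to $X$. Given $x\in X$, take a totally geodesic copy of
$Y$ through $x$ whose tangent space is an octonionic line containing
$\nabla\varphi_j(x)$. For any unit vector $v$ tangent to $Y$, at its base
point we have
$$
\Delta_Y\varphi_j+48\varphi_j
=\tr(P_v\Hess\varphi_j)+48\varphi_j
=\tfrac12(\Delta\varphi_j+96\varphi_j)+\<S_v,\pi\Hess\varphi_j\> .
$$
Since $|S_v|=2$, Lemma \ref{grad} gives
$$
|\nabla\varphi_j(x)|\le9\varphi_j(x)+2CE_j(x).
$$
We take $L^2$-norms on $M$ and let $j\to\infty$. This yields
$\sqrt{96}\le9$, which is false. \qed

\section{Proof of Theorem \ref{gap}}

By Theorem \ref{main} and Proposition \ref{strict},
$$
hd(\Ga,\Pi)\le\tfrac23(\del(\Ga)+2)<12 .
$$
This proves Part 1.

For Part 2, assume that $\Ga$ has no parabolic elements. Choose $\sigma$
with $\max(\del(\Ga),11)<\sigma<16$, and define
$$
u(x)=\sum_{\ga\in\Ga}w_\ga(x),\qquad
w_\ga(x)=\big(\cosh d(x,\ga o)\big)^{-\sigma}.
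$$
The series converges locally uniformly together with all its derivatives.
So $u$ is a smooth positive function on $M$, and $|\nabla\log u|\le\sigma$.

\begin{lem}\label{index}
At each point, $\Hess u$ has at most $11$ nonnegative eigenvalues.
\end{lem}

\proof At the given point $x$, let $v_\ga$ be the gradient of
$d(\cdot,\ga o)$. Let $m$ be the measure on the unit sphere which gives
$v_\ga$ the mass
$$
u(x)^{-1}w_\ga(x)\tanh^2d(x,\ga o).
$$
(A term with $\ga o=x$ has mass zero and is omitted.) The total mass is at
most $1$. By (\ref{hessw}),
$$
\Hess u=\sigma u\,\big((\sigma+2)H-\Id-A\big),
$$
where $H=\int v\otimes v\,dm$ and $A=\int P_v\,dm$.

Suppose that $\Hess u\ge0$ on a subspace of dimension $k$. Then the
positive semidefinite operator
$(\sigma+2)(\Id+A)^{-1/2}H(\Id+A)^{-1/2}$ has at least $k$ eigenvalues
$\ge1$. Take its trace and apply Lemma \ref{jordan}. Since $a/(1+a)$ is
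increasing and concave, and $a_1+a_2\le1$, we obtain
$$
k\le(\sigma+2)\Big(\frac{a_1}{1+a_1}+\frac{a_2}{1+a_2}\Big)
\le\tfrac23(\sigma+2)<12 . \qed
$$

\begin{lem}\label{compact}
For each $t>0$, all components of $\{u\ge t\}\subset M$ are compact.
\end{lem}

\proof We first show that $u\in L^2(M)$. Let $\rho=d(o,\ga o)$. The points
whose distance from the segment $[o,\ga o]$ lies in $[i,i+1]$ fill a
volume of at most $C(1+\rho)e^{22i}$. Since $X$ is Gromov hyperbolic, they
satisfy $d(x,o)+d(x,\ga o)\ge\rho+2i-C$. As $2\sigma>22$, summing over $i$
gives
$$
\int_Xw_1w_\ga\le C'(1+\rho)e^{-\sigma\rho}.
$$
Since $\sigma>\del(\Ga)$, we conclude that
$\int_Mu^2=\sum_\ga\int_Xw_1w_\ga<\infty$.

The function $\log u$ is Lipschitz. So each point of
$K=\{u\ge t\}\cap\{\ell\ge\eps\}$ is the center of an embedded ball of
radius $\eps/2$ on which the integral of $u^2$ has a uniform positive
lower bound. Hence $K$ is compact.

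The complement of $\{\ell\ge\eps\}$ consists of tubes. Let $K'$ be the
union of $K$ and the finitely many closures of tubes which meet $K$. This
set is compact. The boundary of any other tube is disjoint from
$\{u\ge t\}$. So a component of $\{u\ge t\}$ lies either in $K'$ or in a
single tube. \qed

\medskip
Choose regular values $t_1>t_2>\dots$ of $u$ which tend to $0$, with $t_1$
less than the value of $u$ at the image of $o$. Let $\Omega_j$ be the
component of $\{u\ge t_j\}$ containing this point. By Lemma \ref{compact},
the $\Omega_j$ are compact manifolds with boundary. They exhaust $M$.

On $\Omega_{j+1}$, perturb $-u$ to a Morse function by a $C^2$-small change
which does not affect the level sets $\{u=t_j\}$ and $\{u=t_{j+1}\}$ or
their neighborhoods. By Lemma \ref{index}, all its critical points have
index at most $11$. The set $\Omega_{j+1}\cap\{u\ge t_j\}$ is a disjoint
union of $\Omega_j$ and finitely many other compact components. By Morse
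theory \cite{Mil}, each of these components, including $\Omega_j$, is
built from handles of index at most $11$. The manifold $\Omega_{j+1}$ is
obtained from their union by attaching further handles of index at most
$11$.

Thus every pair $(\Omega_{j+1},\Omega_j)$ is a relative handlebody with
handles of index at most $11$, and $\Omega_1$ is an absolute one. Hence
$M$ has the homotopy type of a CW complex of dimension at most $11$. \qed

\medskip
{\em Proof of Corollary \ref{sub}.} A subgroup of infinite index in a
uniform lattice has infinite covolume and no parabolic elements, so
Theorem \ref{gap} applies to it. A convex-cocompact group has a
torsion-free subgroup of finite index, with the same limit set. If this
limit set is not $S^{15}$, the covolume is infinite. We conclude by
Theorem \ref{gap} and (\ref{bm}). \qed

\section{Application to convex-cocompact groups}

We return to $X=\K H^n$ and prove Theorem \ref{rigid}. A uniform lattice
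in $\K'H^n$, where $d'=\dim_\R\K'$, has dimension $d'n$ and critical
exponent $d'n+d'-2$. So it gives equality in Theorem \ref{main}.

Conversely, let $\Ga$ be as in Theorem \ref{rigid}, set $k=hd(\Ga)$, and
assume that
$$
k=c=\frac{n(\del+2)}{n+1}.
$$
In particular $k\ge2$. By Corollary \ref{jac}, $\Jac_kF\le1$.

\begin{lem}\label{sphere}
There are a point $x\in X$ and a $k$-dimensional subspace $E\subset T_xX$
such that $\La$ is the sphere
$$
S=\{\theta\in\partial X:\nabla b_\theta(x)\in E\}.
$$
\end{lem}

\proof Suppose that $\Jac_kF<1$ everywhere. The convex core of $M$ is
compact, so $\Jac_kF\le\kappa<1$ on the convex hull of $\La$. By Lemma
\ref{hull}, $\Jac_k(F^j)\le\kappa^{j-1}$ on $X$. Proposition \ref{vanish}
then contradicts $hd(\Ga)=k$.

So $\Jac_kF(x)=1$ at some point $x$. Since $\|d_xF\|_1\le k$, the operator
$d_xF$ has $k$ singular values equal to $1$, and the others vanish. Let
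$E=(\ker d_xF)^\perp$. The equality case of Proposition \ref{trace} gives
$\La\subset S$.

By (\ref{bm}), $\dim\La=k-1=\dim S$. Hence $\La$ contains a nonempty open
subset of $S$, see \cite{HW}. The action of $\Ga$ on $\La$ is minimal, so
every point of $\La$ has a neighborhood in $\La$ homeomorphic to
$\R^{k-1}$. By invariance of domain, $\La$ is open in $S$. It is also
closed, and $S$ is connected. \qed

\medskip
We regard $\partial X$ as a real flag variety of the algebraic group
$\Isom(X)$. Fix $\theta_0\in S$. Then $S$ consists of the points
$g\theta_0$, where $g$ fixes $x$ and $dg(\nabla b_{\theta_0}(x))\in E$.
Thus $S$ is semialgebraic, and its Zariski closure $W$ has dimension
$k-1$. Since $S=\La$ is $\Ga$-invariant, $W$ is invariant under the
Zariski closure $L$ of $\Ga$.

A nontrivial unipotent radical of $L$ would have a unique fixed point in
$\partial X$, and $\Ga$ would fix this point. As $\Ga$ is nonelementary,
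$L$ is reductive. By the Karpelevich--Mostow theorem \cite{Mos}, its
identity component $L^0$ has a totally geodesic orbit $X'\subset X$, which
is the symmetric space of $L^0$. The group $\Ga\cap L^0$ has finite index
in $\Ga$, so $\La\subset\partial X'$. In particular $\dim X'\ge2$, and
$L^0$ is transitive on $\partial X'$. Therefore
$$
\La\subset\partial X'\subset W .
$$
So the sphere $\partial X'$ has dimension at most $k-1$ and contains the
$(k-1)$-sphere $\La$. It follows that $\La=\partial X'$. Hence $X'$ is the
convex hull of $\La$, the group $\Ga$ acts on it cocompactly, and $\del$
is the volume entropy of $X'$.

It remains to identify $X'$, using the list of totally geodesic subspaces
of $X$ in \cite{Wolf}. One possibility is a real hyperbolic space of
curvature $-4$ contained in a $\K$-line. Then $\del=2k-2$, which differs
from $k+k/n-2$ because $n\ge2$. The only other possibility is
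$X'=\K'H^{n'}$ with $2\le n'\le n$. Then $\del=k+k/n'-2$, and so $n'=n$.
This proves Theorem \ref{rigid}. \qed

\end{document}
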